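# A short proof of Wang's e-positivity theorems for bounce number three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved two e-positivity theorems for chromatic quasisymmetric functions of Dyck paths of bounce number three. We give a short, self-contained proof of both. It uses acyclic orientations and symmetric polynomials in two or three variables. It also covers every natural unit interval graph whose independence number is at most two after an end vertex is deleted.

## 1. Introduction

Throughout, $G$ is a *natural unit interval graph* on $V=\{1,\dots,n\}$. This means that

$$\text{if } i<j<k \text{ and } ik \text{ is an edge, then } ij \text{ and } jk \text{ are edges.}\tag{1}$$

Its chromatic quasisymmetric function [SW] is

$$X_G=\sum_{\kappa}q^{\operatorname{asc}(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)}=\sum_{\lambda\vdash n}c_\lambda(q)\,e_\lambda .$$

Here $\kappa$ runs over proper colorings by positive integers, and $\operatorname{asc}(\kappa)$ counts the edges $i<j$ with $\kappa(i)<\kappa(j)$. We call $X_G$ *e-positive* if every $c_\lambda$ lies in $\mathbb N[q]$. Write $[k]_q=1+q+\dots+q^{k-1}$.

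A Dyck path $(d_1,\dots,d_n)$ corresponds to the graph with edges $ij$ for $i<j\le d_i$. The antichains of the associated order are the cliques of $G$. The bounce number is the independence number $\alpha(G)$, because the bounce path cuts $V$ into cliques whose least elements are independent. Wang's main results are therefore the case $\alpha(G)=3$ of the following theorem.

**Theorem 1.**

(a) If $\alpha(G)\le3$, then $c_\lambda\in\mathbb N[q]$ for every $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_2-\lambda_3\le1$. Zero parts are allowed.

(b) If $G$ has a clique omitting at most three vertices, then $X_G$ is e-positive.

We deduce (b) from a more general statement.

**Theorem 2.** If $\alpha(G-n)\le2$ or $\alpha(G-1)\le2$, then $X_G$ is e-positive.

For example, Theorem 2 covers the graph on $2m+1$ vertices in which $i<j$ are adjacent when $j-i<m$. This graph has bounce number three, and its largest clique has only $m$ vertices.

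**Previous work.** Shareshian and Wachs [SW] conjectured that $X_G$ is always e-positive. At $q=1$, this was proved by Cho and Hong [CHo] for bounce number three and by Hikita [Hi] in general. Positivity in $\mathbb N[q]$ was proved for bounce number two [CHu, HP], for one family of bounce number three [CHu], for hooks and two-column shapes $\lambda$ [Hw, BEPS], and for $\lambda=(k,2^a)$ [Si].

Wang's proof [W] passes through the Schur expansion and the inverse Kostka matrix. It then constructs a series of injections between sets of P-tableaux, with many cases. In September 2026, OpenAI [O] proved the full e-positivity conjecture, which implies both theorems above. That proof uses shuffle algebras, a positivity theorem for wall-crossing, and theta functions.

**What is new.** The contribution here is the proof, which needs none of that machinery. We assume only textbook facts about symmetric functions, chiefly Newton's identities and the dual Cauchy identity [M, Chapter I].

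Section 2 reproves a known framework, due to Stanley [St] and, in noncommutative form, to Hwang [Hw] and Blasiak–Eriksson–Pylyavskyy–Siegl [BEPS]. Theorem 1(a) then takes one paragraph. The observation is that removing full columns, as in [Hw, Theorem 4.37], leaves one of the two easiest hook shapes.

The main new step is the recurrence (12). It reduces Theorem 2 to three elementary inequalities, only one of which requires rearranging anything.

## 2. Symmetric functions of a graph

Let $A$ be the associative $\mathbb Q(q)$-algebra with basis $u_S$, for $S\subseteq V$, and product

$$u_Su_T=\begin{cases}q^{\operatorname{asc}(S,T)}\,u_{S\cup T}&\text{if }S\cap T=\varnothing,\\0&\text{otherwise.}\end{cases}$$

Here $\operatorname{asc}(S,T)$ counts the edges $i<j$ with $i\in S$ and $j\in T$. We grade $A$ by $|S|$ and write $u_i=u_{\{i\}}$. Write $B\ge0$ if all coefficients of $B\in A$ lie in $\mathbb N[q]$. Such elements are closed under sums and products.

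Let $E_k$ be the sum of $u_I$ over all independent sets $I$ of size $k$.

**Lemma 3** ([SW]). The $E_k$ commute.

*Proof.* Two disjoint independent sets $I_1,I_2$ induce a triangle-free graph. By (1), its edges join only consecutive elements of $I_1\cup I_2$. Its components are therefore increasing paths that alternate between $I_1$ and $I_2$.

Exchange $I_1$ and $I_2$ on each component with an odd number of vertices. This involution exchanges $|I_1|$ and $|I_2|$. It preserves $u_{I_1}u_{I_2}$, since exactly half the edges of such a component are counted by $\operatorname{asc}$, both before and after. ∎

So $e_k\mapsto E_k$ defines a ring homomorphism $f\mapsto f(G)$ from symmetric functions to $A$. Let $M_\lambda=m_\lambda(G)$ and $P_k=p_k(G)$ be the images of the monomial symmetric functions and the power sums. The dual Cauchy identity gives

$$\prod_{i\ge1}\Big(\sum_kE_kx_i^k\Big)=\sum_\lambda M_\lambda\,e_\lambda(x).$$

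On the left, the $i$th factor chooses the vertices of color $i$, so the coefficient of $u_V$ is $X_G$. Hence $c_\lambda$ is the coefficient of $u_V$ in $M_\lambda$, and **it suffices to prove $M_\lambda\ge0$.**

If $\alpha(G)\le r$, then $E_k=0$ for $k>r$, so $f(G)$ depends only on the restriction of $f$ to $r$ variables. Thus $M_\lambda=0$ when $\lambda$ has more than $r$ parts. Otherwise, factoring out a power of the product of the $r$ variables gives

$$M_\lambda=E_r^{\lambda_r}\,M_{(\lambda_1-\lambda_r,\dots,\lambda_{r-1}-\lambda_r)}.\tag{2}$$

A *heap* is an acyclic orientation of an induced subgraph of $G$. A word $v_1\cdots v_k$ in distinct vertices defines a heap $\theta$ by directing each edge from its earlier letter to its later one. Every heap arises this way, and the weight $u_\theta=u_{v_1}\cdots u_{v_k}$ depends only on $\theta$. A *source* is a vertex with no incoming arrow. A *pyramid* is a heap with exactly one source.

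Let $H=\sum_\theta u_\theta$, summed over all heaps including the empty one. For an independent set $I$, placing $I$ in front of a heap gives

$$u_IH=\sum_{\theta:\ I\subseteq\operatorname{sources}(\theta)}u_\theta.\tag{3}$$

Put $F=\sum_k(-1)^kE_k$ and $P=\sum_{k\ge1}P_k$. Let $\partial$ be the derivation of $A$ given by $\partial u_S=|S|\,u_S$. Newton's identities say that

$$PF=-\partial F.\tag{4}$$

**Lemma 4** (after [CF, V]). We have $H=F^{-1}$, and $P_k$ is the sum of the weights of the pyramids with $k$ vertices. In particular, $P_k\ge0$.

*Proof.* The sum $\sum_{I\subseteq T}(-1)^{|I|}$ is $1$ if $T$ is empty and $0$ otherwise. So (3) gives $FH=1$, and then (4) gives $P=-(\partial F)H$. Apply (3) again, noting that $\sum_{I\subseteq T}(-1)^{|I|-1}|I|$ is $1$ if $|T|=1$ and $0$ otherwise. ∎

## 3. Proof of Theorem 1(a)

By (2) with $r=3$, the element $M_\lambda$ is a power of $E_3$ times one of

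$$1,\qquad M_{(a)}=P_a,\qquad M_{(1,1)}=E_2,\qquad M_{(a,1)}=P_aP_1-P_{a+1}\quad(a\ge2).$$

Only the last needs an argument. Let $\theta$ be a pyramid with $a+1$ vertices, and let $v$ be its largest sink. Then $\theta-v$ is a pyramid with the same source, $u_\theta=u_{\theta-v}u_v$, and the pair $(\theta-v,v)$ determines $\theta$. So the terms of $P_{a+1}$ cancel distinct terms of $P_aP_1$. ∎

## 4. Proof of Theorem 2

Reversing the vertex labels exchanges ascents and descents, and so does reversing the order of the colors. Since $X_G$ is symmetric, it is unchanged by reversing the labels. It therefore suffices to treat the case $\alpha(G-n)\le2$. This hypothesis is not used until Section 4.3.

Let $K$ be the set of neighbors of $n$. By (1), it is both an interval and a clique. Let $R_k$ be the sum of the weights of the pyramids with $k$ vertices and source $n$. For $a,b\ge1$, put

$$\Gamma_{a,b}=R_aP_b-R_{a+b}.$$

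### 4.1. Three inequalities

**Lemma 5.** If $b=1$, $a=1$ or $a=2$, then $\Gamma_{a,b}\ge0$.

*Proof.* We inject the pyramids $\theta$ counted by $R_{a+b}$ into the pairs of pyramids counted by $R_aP_b$, preserving weight.

If $b=1$, split off the largest sink, as in Section 3.

If $a=1$, split off $n$. The sources of $\theta-n$ lie in the clique $K$, so $\theta-n$ is a pyramid.

If $a=2$, let $v\in K$ be the unique source of $\theta-n$, and put $\eta=\theta-n-v$. If $\eta$ is a pyramid, send $\theta$ to $(n\,v,\ \eta)$.

Suppose $\eta$ is not a pyramid. Its sources are pairwise nonadjacent neighbors of $v$. By (1) there are exactly two, say $y<v<z$, and we have $z\in K$ and $y\notin K$. Make the following move, which is a local flip in the sense of [Hw]:

$$\theta=n\,v\,y\,z\,w_1\cdots w_{b-2}\ \longmapsto\ (n\,z,\ \ y\,v\,w_1\cdots w_{b-2}).$$

It preserves weight, since $u_vu_yu_z=q\,u_{\{y,v,z\}}=u_zu_yu_v$.

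Each $w_i$ has a neighbor among $y,z,w_1,\dots,w_{i-1}$. If $w_i$ is adjacent to $z$, then it is adjacent to $v$: apply (1) to $w_i<v<z$ or to $v<w_i<n$. So $y\,v\,w_1\cdots w_{b-2}$ is a pyramid.

The pair determines $\theta$, because $y$ is the source of the second pyramid and $v$ is its first vertex in the clique $K$. Finally, these pairs differ from the pairs $(n\,v,\eta)$ used before: there $v$ is adjacent to the source of $\eta$, whereas here $z$ is not adjacent to $y$. ∎

### 4.2. Deleting the last vertex

Write $u=u_n$, and let primes denote the elements of $A$ defined from $G-n$ in place of $G$. Let $J$ be the ideal spanned by the $u_S$ with $n\in S$. Then $J^2=0$, and $f(G)-f(G-n)\in J$ for all $f$. So primes may be added or dropped in any product with an element of $J$.

Define a linear operator $D$ on $A$ by

$$D(B)=\frac{E_1B-BE_1}{q-1}.$$

It commutes with left and right multiplication by every $f(G)$.

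**Lemma 6.** For all $a,k\ge1$,

$$D(R_k)=R_{k+1},\tag{5}$$

$$P_k-P_k'=[k]_q\,R_k,\tag{6}$$

$$P_kR_a-R_aP_k=(q^k-1)R_{a+k}.\tag{7}$$

*Proof.* Let $B=f(G)$. Since $B$ commutes with $E_1$ and $B'$ commutes with $E_1'=E_1-u$, we have

$$(q-1)\,D(B-B')=Bu-uB.\tag{8}$$

Put $R=\sum_kR_k$ and $W=F'-F=\sum_{I\ni n}(-1)^{|I|-1}u_I$, where $I$ runs over independent sets. By (3), the heaps surviving in $WH$ are those whose only source is $n$. So $WH=R$, that is,

$$W=RF.\tag{9}$$

An independent set $I\not\ni n$ meets $K$ at most once. Hence $u_Iu-q\,uu_I$ is $0$ if $I$ meets $K$, and is $(1-q)u_{I\cup\{n\}}$ otherwise. Summing with signs gives $Fu-q\,uF=(1-q)W$. So (8) with $B=F$ reads $D(W)=W-uF$. Multiplying on the right by $H$ gives $D(R)=R-u$, which is (5).

By (9), $F'=(1+R)F$. Substitute this into $P'F'=-\partial F'$, use (4), and cancel $F$. The result is

$$P-P'=\partial R+PR-RP.$$

We now prove (6) and (7) together by induction on $k$. Taking degree $k$ in the last identity and using (7) for smaller indices, we get

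$$P_k-P_k'=\Big(k+\sum_{j=1}^{k-1}(q^j-1)\Big)R_k=[k]_q\,R_k.$$

Then (8) with $B=P_k$ gives $P_ku-uP_k=(q^k-1)R_{k+1}$. Since $u=R_1$, applying $D^{a-1}$ gives (7). ∎

By (6),

$$(P_aP_b-P_{a+b})-(P_a'P_b'-P_{a+b}')=[a]_qR_aP_b+[b]_qP_aR_b-[a+b]_qR_{a+b}.$$

By (7), $P_aR_b=\Gamma_{b,a}+q^aR_{a+b}$. Since $[a+b]_q=[a]_q+q^a[b]_q$, the right side equals $[a]_q\Gamma_{a,b}+[b]_q\Gamma_{b,a}$. Now $p_ap_b-p_{a+b}$ is $m_{(a,b)}$ for $a>b$ and $2m_{(a,a)}$ for $a=b$. Therefore

$$\begin{aligned}M_{(a,b)}&=M'_{(a,b)}+[a]_q\Gamma_{a,b}+[b]_q\Gamma_{b,a}\qquad(a>b\ge1),\\ M_{(a,a)}&=M'_{(a,a)}+[a]_q\Gamma_{a,a}.\end{aligned}\tag{10}$$

These formulas are modeled on Abreu and Nigro's decomposition $X_G=\sum_k[k]_q\,e_k\,g_{n-k}$ [AN].

### 4.3. The recurrence

Now assume $\alpha(G-n)\le2$. Then $JE_k=JE_k'=0$ for $k\ge3$, and $W$ has no terms of degree above $3$. Taking degree $a+2$ in (9) gives

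$$R_{a+2}-R_{a+1}E_1+R_aE_2=0\qquad(a\ge2).\tag{11}$$

Let $L$ be the span of the elements $R_aE_1^iE_2^j$ with $a\ge2$ and $i,j\ge0$. The operators $D$ and $Z:B\mapsto BE_1-D(B)$ preserve $L$ and commute. By (5) and (11), every $B\in L$ satisfies

$$BE_1=(D+Z)(B),\qquad BE_2=DZ(B),\qquad BE_k=0\quad(k\ge3).$$

So on $L$, right multiplication by $f(G)$ is the symmetric polynomial $f(D,Z)$. In particular, for $a\ge2$ we have $R_aP_b=(D^b+Z^b)(R_a)$, which says that $\Gamma_{a,b}=Z^b(R_a)$. Applying $DZ$ gives

$$\boxed{\ \Gamma_{a+1,b+1}=\Gamma_{a,b}\,E_2\qquad(a\ge2,\ b\ge1).\ }\tag{12}$$

Every $\Gamma_{a,b}$ is therefore one of the elements in Lemma 5 times a power of $E_2$. Hence $\Gamma_{a,b}\ge0$ for all $a,b\ge1$.

We also have $M'_{(a,b)}\ge0$, by Lemma 4 and (2) with $r=2$, both applied to $G-n$. So (10) and Lemma 4 give $M_\mu\ge0$ for every $\mu$ with at most two parts. Since $\alpha(G)\le3$, equation (2) with $r=3$ gives $M_\lambda\ge0$ for every $\lambda$. ∎

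## 5. Proof of Theorem 1(b)

The function $X_G$ is multiplicative over connected components, and each component inherits the hypothesis. So assume that $G$ is connected. If $n\le3$, Theorem 2 applies directly.

Let $n\ge4$. By (1) and connectedness, consecutive vertices are adjacent. Also by (1), the interval spanned by a clique is a clique. So some interval $C$ of exactly $n-3$ vertices is a clique.

If $0$ or $2$ vertices precede $C$, then the vertices of $G-n$ are covered by $C$ and one edge. If $1$ or $3$ vertices precede $C$, the same holds for $G-1$. A graph covered by two cliques has independence number at most two, so Theorem 2 applies. ∎

## References

[AN] A. Abreu and A. Nigro, *Splitting the cohomology of Hessenberg varieties and e-positivity of chromatic symmetric functions*, arXiv:2304.10644.

[BEPS] J. Blasiak, H. Eriksson, P. Pylyavskyy and I. Siegl, *Noncommutative Schur functions for posets*, Selecta Math. (2025).

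[CF] P. Cartier and D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Math. 85, Springer, 1969.

[CHo] S. Cho and J. Hong, *Positivity of chromatic symmetric functions associated with Hessenberg functions of bounce number 3*, arXiv:1910.07308.

[CHu] S. Cho and J. Huh, *On e-positivity and e-unimodality of chromatic quasisymmetric functions*, SIAM J. Discrete Math. 33 (2019).

[HP] M. Harada and M. Precup, *The cohomology of abelian Hessenberg varieties and the Stanley–Stembridge conjecture*, Algebr. Comb. 2 (2019).

[Hi] T. Hikita, *A proof of the Stanley–Stembridge conjecture*, arXiv:2410.12758.

[Hw] B.-H. Hwang, *Chromatic quasisymmetric functions and noncommutative P-symmetric functions*, Trans. Amer. Math. Soc. 377 (2024).

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[O] OpenAI, *Elementary positivity of chromatic quasisymmetric functions*, preprint, 24 September 2026, github.com/openai/math.

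[SW] J. Shareshian and M. L. Wachs, *Chromatic quasisymmetric functions*, Adv. Math. 295 (2016), 497–551.

[Si] I. Siegl, *Toward lower bounds for chromatic symmetric functions in the elementary basis*, arXiv:2509.02841.

[St] R. P. Stanley, *Graph colorings and related symmetric functions: ideas and applications*, Discrete Math. 193 (1998).

[V] G. X. Viennot, *Heaps of pieces, I: Basic definitions and combinatorial lemmas*, in Lecture Notes in Math. 1234, Springer, 1986.

[W] S. Wang, *e-positivity of chromatic quasisymmetric functions of bounce number three via the inverse Kostka matrix*, arXiv:2210.07567.
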